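# The exact detection boundary for comparing many distributions in maximum mean discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim showed that $K$ distributions can be distinguished in maximum pairwise MMD at rate $\sqrt{\log K/n}$, up to unmatched constants, for bounded kernels and comparable sample sizes. We determine the minimax separation itself, up to an additive $O(n_{\min}^{-1/2})$, for every bounded kernel, every $K$ and all sample sizes. Kim's permutation test attains it. For equal sample sizes we also find the second-order constant and the exact limiting minimax risk, allowing exponentially many groups. Finally, we obtain the sharp constant for unbounded kernels under a Bernstein moment condition.

## 1. The problem and previous results

Let $h(x,y)=\langle\psi(x),\psi(y)\rangle$ be a kernel on $\mathcal X$, where $\psi$ is a measurable map into a separable real Hilbert space $H$. Put
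$$D=\sup_{x,y}\|\psi(x)-\psi(y)\|.$$
For example, $D=\sqrt2$ for the Gaussian and Laplace kernels on $\mathbb R^d$.

We observe independent $X_{ik}\sim P_k$ for $1\le i\le n_k$ and $1\le k\le K$, where $K\ge2$. Write $n=\min_kn_k$ and $N=\sum_kn_k$. Let $\mu_k=\int\psi\,dP_k$, let $\hat\mu_k$ be its empirical version, and set
$$\Delta=\max_{k,l}\|\mu_k-\mu_l\|,\qquad T=\max_{k,l}\|\hat\mu_k-\hat\mu_l\|.$$

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A possibly randomized test $\phi$ has level $\alpha$ if $\mathbb E\phi\le\alpha$ whenever $P_1=\dots=P_K$. With $\sup\emptyset=0$, define its risk and separation radius by
$$R(\phi,\varepsilon)=\sup_{\Delta\ge\varepsilon}\mathbb E(1-\phi),\qquad \varepsilon(\phi)=\inf\{\varepsilon>0:R(\phi,\varepsilon)\le\beta\}.$$
Let $R^*(\varepsilon)$ and $\varepsilon^*$ be their infima over level-$\alpha$ tests.

Let $T^\pi$ be the statistic computed after a uniform random permutation $\pi$ of the pooled sample. Kim's test $\phi_{\rm perm}$ rejects when its $p$-value is at most $\alpha$. We allow either of the $p$-values
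$$\mathbb P(T^\pi\ge T\mid\text{data})\qquad\text{or}\qquad\frac{1+\#\{j\le M:T^{\pi_j}\ge T\}}{M+1},$$
where the $\pi_j$ are independent and $M+1\ge1/\alpha$. Both versions have level $\alpha$.

**Previous results.** Kim [7, Theorems 6.1 and 6.2] assumes that $0\le h\le B$ and that $\max_kn_k/n$ is bounded. He proves that $\phi_{\rm perm}$ is uniformly consistent if $\varepsilon/\sqrt{\log K/n}\to\infty$, with $M\to\infty$ in the Monte Carlo case. For translation-invariant kernels he proves a lower bound $b\sqrt{\log K/n}$ with a small constant $b$. He leaves unbounded kernels open. To my knowledge, these remain the best results for this problem with growing $K$.

The closest related results are the following.

- For $K=2$, Kim and Schrab [8] give nonasymptotic optimal rates. Domingo-Enrich, Dwivedi and Mackey [4] also cover unbounded sub-Gaussian kernels.
- De la Concha [3] treats many parallel two-sample MMD problems with heterogeneous sample sizes. His bounds match up to constant or logarithmic factors.
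- Laurent, Loubes and Marteau [9] and Chhor, Mukherjee and Sen [2] give rates, up to constants, for heteroscedastic Gaussian sequences.
- Stoepker et al. [12] obtain first-order sharp constants for permutation tests. They consider equal-sized groups from a one-parameter exponential family on $\mathbb R$, with $n\gg\log^3K$.
- Exact risks of the form $(1-\alpha)\Phi(-t)$, with $\Phi$ the standard normal distribution function, are classical for Gaussian sequences with a known null [6].

## 2. New results

For $x\in[0,1]$ let
$$I(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x),$$
and let $J(c)=I^{-1}(\min\{c,\log2\})$. Define $c_*>0$ and $r\in(0,1]$ by
$$\sum_{k=1}^Ke^{-n_kc_*}=1,\qquad r=J(c_*).$$
For equal sample sizes, $c_*=(\log K)/n$.

**Theorem 1 (all sample sizes).** There is $C=C(\alpha,\beta)$ such that, for every kernel with $0<D<\infty$, every $K\ge2$ and all $n_1,\dots,n_K\ge1$,
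$$D\Big(r-\frac C{\sqrt n}\Big)\le\varepsilon^*\le\varepsilon(\phi_{\rm perm})\le D\Big(r+\frac C{\sqrt n}\Big).$$
Moreover, $\varepsilon^*\ge D/(C\sqrt n)$.

Thus Kim's test is always rate optimal, and it attains the exact constant whenever $r\sqrt n\to\infty$. For equal sample sizes with $K\to\infty$ and $\log K=o(n)$, the theorem gives
$$\varepsilon^*\sim D\sqrt{2\log K/n}.$$
If instead $n\to\infty$ and $(\log K)/n\to c>0$, then $\varepsilon^*/D\to J(c)$.

With $n_{(1)}\le\dots\le n_{(K)}$ the ordered sample sizes, the theorem also yields
$$\varepsilon^*\asymp D\min\Big\{1,\ \max_j\sqrt{\log(1+j)/n_{(j)}}\Big\}.\tag{1}$$
For unbalanced samples this can be smaller than Kim's rate by a factor $\sqrt{\log K}$.

**Theorem 2 (exact risk).** Suppose that $0<D<\infty$, that all $n_k=n$, that $K\to\infty$, and that $\limsup(\log K)/n<\log2$. The kernel may vary along the sequence. Then for every $t\in\mathbb R$,
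$$R^*\Big(D\Big[r+t\sqrt{\tfrac{1-r^2}{n}}\Big]\Big)\longrightarrow(1-\alpha)\,\Phi(-t)^2.$$
Consequently,
$$\varepsilon^*=D\Big[r-\Big\{\Phi^{-1}\Big(\sqrt{\tfrac\beta{1-\alpha}}\Big)+o(1)\Big\}\sqrt{\tfrac{1-r^2}n}\Big].$$

In particular, the order of the error term in Theorem 1 cannot be improved. The bound $\log2$ is natural, since $r$ reaches its maximal value $1$ at $K=2^n$.

For an arbitrary kernel, let $\mathcal P(\sigma,b)$ be the class of laws satisfying
$$\mathbb E\|\psi(X)-\mathbb E\psi(X)\|^j\le\tfrac12\,j!\,\sigma^2b^{j-2},\qquad j=2,3,\dots$$

**Theorem 3 (unbounded kernels).** Restrict all $P_k$ to $\mathcal P(\sigma,b)$, where $b\ge\sigma>0$. There is $C=C(\alpha,\beta,b/\sigma)$ such that, whenever $c_*+1/n\le1/C$,
$$\varepsilon(\phi_{\rm perm})\le2\sigma\sqrt{2c_*}+C\sigma(c_*+n^{-1/2}).$$
If also $\|\psi(x)-\psi(y)\|=2\sigma$ for some $x,y$, then
$$\varepsilon^*\ge\max\Big\{2\sigma\sqrt{2c_*}-C\sigma(c_*+n^{-1/2}),\ \frac{\sigma}{C\sqrt n}\Big\}.$$

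Such $x,y$ exist for every continuous unbounded kernel on $\mathbb R^d$, including the linear and energy-distance kernels.

## 3. A dimension-free permutation inequality

We use the following elementary facts. If $x=\tanh s$, then
$$I(x)=sx-\log\cosh s=\sup_u(ux-\log\cosh u).$$
Since $I'(x)=\operatorname{artanh}x\ge x$,
$$I(y)-I(x)\ge\frac{y^2-x^2}2\ge\frac{(y-x)^2}2\qquad(0\le x\le y\le1).\tag{2}$$
Hence $J(c+c')\le J(c)+\sqrt{2c'}$. The series $I(x)=\sum_{j\ge1}x^{2j}/(2j(2j-1))$ gives $I(x)\le x^2$, and $J(c)=\sqrt{2c}\,(1+O(c))$ as $c\to0$.

Throughout this section, $z_1,\dots,z_N\in H$ is a fixed population of diameter at most $1$. Let $Z,Z'$ be independent uniform draws from it, and put $\Lambda(\theta)=\log\mathbb Ee^{\langle\theta,Z\rangle}$. Let $\bar Z_m$ be the mean of $m$ draws without replacement.

**Hoeffding's comparison [5].** For convex $F$, the expectation $\mathbb EF(\bar Z_m)$ is at most its value under sampling with replacement.

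To see this for vectors, draw $m$ indices independently. Complete the distinct ones to a set of size $m$ by adding uniformly chosen further indices. This set is uniform, and conditionally on it each original draw is uniform on it. Conditional Jensen's inequality gives the claim.

**Lemma 4.** If a nonempty set $\Theta\subset H$ lies in a ball of radius $\rho$, with any centre, then
$$\mathbb E\exp\Big\{m\sup_{\theta\in\Theta}\big(\langle\theta,\bar Z_m\rangle-\Lambda(\theta)\big)\Big\}\le\exp\big(\rho\sqrt{m/2}\big).$$

This is a bound on the Shtarkov sum of an exponential family; compare [1] and the Gaussian analogue in [13]. The proof uses the entropy chain rule in the manner of Marton [10].

*Proof.* The integrand is convex in $\bar Z_m$, so we may use independent draws $Z_1,\dots,Z_m$. Let $G$ be the exponent and let $\mathsf U$ be the uniform law on indices. Let $Q$ have density proportional to $e^G$ with respect to $\mathsf U^m$. Then
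$$\log\mathbb Ee^G=\mathbb E_QG-{\rm KL}(Q\|\mathsf U^m).$$

Let $Q_i$ be the conditional law under $Q$ of the $i$th index given its predecessors, and let $\nu_i$ be the corresponding conditional mean of $Z_i$. Put $W=\sum_i(Z_i-\nu_i)$.

Any law on a set of diameter at most $1$ has total variance at most $1/2$. By orthogonality of martingale differences, $\mathbb E_QW=0$ and $\mathbb E_Q\|W\|\le\sqrt{m/2}$.

The Gibbs variational inequality gives $\langle\theta,\nu_i\rangle-\Lambda(\theta)\le{\rm KL}(Q_i\|\mathsf U)$ for all $\theta$. If $\theta_0$ is the centre of the ball, it follows that
$$G\le\langle\theta_0,W\rangle+\rho\|W\|+\sum_i{\rm KL}(Q_i\|\mathsf U).$$
By the chain rule, the last sum has $Q$-expectation ${\rm KL}(Q\|\mathsf U^m)$. Taking expectations finishes the proof. ∎

For a unit vector $v$, define its *variance deficit*
$$d(v)=1-4\operatorname{Var}\langle v,Z\rangle\in[0,1].$$
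For $|y|\le1$ we have $\cosh(2sy)\le1+2y^2\sinh^2s$. Therefore
$$e^{\Lambda(2sv)+\Lambda(-2sv)}=\mathbb E\cosh(2s\langle v,Z-Z'\rangle)\le\cosh^2s\,\big(1-d(v)\tanh^2s\big),$$
and so
$$\tfrac12\{\Lambda(2sv)+\Lambda(-2sv)\}\le\log\cosh s-\tfrac12d(v)\tanh^2s.\tag{3}$$

**Proposition 5.** Split the population uniformly at random into groups of sizes $n_1,\dots,n_K$, with means $\bar z_1,\dots,\bar z_K$. For every $c>0$,
$$\mathbb P\Big(\max_{k,l}\|\bar z_k-\bar z_l\|>J(c)+\sqrt{2/n}\Big)\le\sum_ke^{-n_kc}.$$

*Proof.* The claim is trivial for $c\ge\log2$. Otherwise let $s=\operatorname{artanh}J(c)$. Apply Lemma 4 to the sphere of radius $2s$, followed by Markov's inequality and a union bound. Outside an event of probability at most $\sum_ke^{-n_kc}$,
$$2s\langle v,\bar z_k\rangle-\Lambda(2sv)\le c+s\sqrt{2/n}\qquad\text{for all $k$ and all unit $v$}.$$
Add the inequalities for $(k,v)$ and $(l,-v)$ and use (3):
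$$2s\langle v,\bar z_k-\bar z_l\rangle\le2\log\cosh s+2c+2s\sqrt{2/n}=2s\big(J(c)+\sqrt{2/n}\big).\qquad∎$$

The next lemma turns permutation tail bounds into power bounds.

**Lemma 6.** Suppose that $\mathbb P(T^\pi>t)\le q$ for a nonrandom $t$, where the probability is over both the data and $\pi$. Then $\phi_{\rm perm}$ accepts with probability at most $\mathbb P(T\le t)+2q/\alpha$.

*Proof.* Suppose $T>t$. Acceptance by the exact test implies $\mathbb P(T^\pi>t\mid\text{data})>\alpha$. Acceptance by the Monte Carlo test implies
$$\#\{j:T^{\pi_j}>t\}\ge\lfloor\alpha(M+1)\rfloor\ge\alpha(M+1)/2.$$
Apply Markov's inequality in each case. ∎

## 4. Proof of Theorem 1

By scaling, assume $D=1$.

### Upper bound

Let $q=\alpha\beta/4$ and $c=c_*+n^{-1}\log(1/q)$, so that $\sum_ke^{-n_kc}\le q$. Proposition 5, applied conditionally on the data, gives $\mathbb P(T^\pi>t)\le q$ for
$$t=r+\frac{\sqrt{2\log(1/q)}+\sqrt2}{\sqrt n}.$$
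Choose $k,l$ attaining $\Delta$. Then $T\ge\Delta-\|\xi\|$, where
$$\xi=(\hat\mu_k-\mu_k)-(\hat\mu_l-\mu_l),\qquad\mathbb E\|\xi\|^2\le1/n.$$
If $\Delta\ge t+\sqrt{2/(\beta n)}$, Chebyshev's inequality gives $\mathbb P(T\le t)\le\beta/2$. By Lemma 6, the type II error is at most $\beta$.

### Lower bounds

Choose points $x_+,x_-$ whose features are at distance $\omega$, which may be arbitrarily close to $1$. Identify them with $\pm1$. Let $B_a$ be the law on these two points with mean $a$. The embeddings of $B_a$ and $B_{-a}$ are at distance $a\omega$.

We hide one group with law $B_a$ and another with law $B_{-a}$, and use the truncated second moment method of [6].

**Lemma 7.** Let $A_+,A_-$ be disjoint sets of groups, each satisfying $\sum_{k\in A_\pm}e^{-n_kc_*}\ge1/3$. Let $0<a<1$ and $0\le y\le r$, and put
$$p=\min_kB_a^{\otimes n_k}(\text{sample mean}\le y).$$
Then
$$R^*(a\omega)\ge(1-\alpha)p^2-4e^{-n(r^2-y^2)/4}.$$

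*Proof.* Normalize the weights $e^{-n_kc_*}$ to sum to one within each of $A_+$ and $A_-$. The resulting weights satisfy $w_k\le3e^{-n_kc_*}$. Independently choose one group from each set with these weights, and give the chosen groups the laws $B_a$ and $B_{-a}$ respectively. Give all other groups the law $B_0$. Each such alternative has $\Delta=a\omega$.

Let $\mathbb E_0$ refer to the null in which all groups have law $B_0$. Let $S_k$ be the sample mean of group $k$, and let $s=\operatorname{artanh}a$. For $k\in A_\pm$, the likelihood ratio of that group is
$$L_k=\exp\{n_k(\pm sS_k-\log\cosh s)\}.$$
On $\{\pm S_k\le y\}$ it is at most $e^{n_kI(y)}$. Define
$$Y_\pm=\sum_{k\in A_\pm}w_kL_k\mathbf 1\{\pm S_k\le y\}.$$
Under the null, $Y_+$ and $Y_-$ are independent and have means in $[p,1]$. Since $c_*\ge I(r)$, (2) gives
$$\operatorname{Var}_0Y_\pm\le\sum_{k\in A_\pm}w_k^2e^{n_kI(y)}\le3e^{-n(r^2-y^2)/2}=:\gamma.$$
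Hence $\mathbb E_0|Y_+Y_--\mathbb E_0(Y_+Y_-)|\le2\sqrt\gamma$.

The likelihood ratio of the mixture is at least $Y_+Y_-$. So the average type II error of a level-$\alpha$ test is at least
$$\mathbb E_0[(1-\phi)Y_+Y_-]\ge(1-\alpha)p^2-2\sqrt\gamma.\qquad∎$$

Choose $u=u(\alpha,\beta)\ge2$ such that
$$(1-\alpha)(1-u^{-2})^2-4e^{-u^2/4}>\beta.$$
We claim that $\varepsilon^*\ge r-2u/\sqrt n$, and may assume that the right side is positive. Then $nc_*\ge nr^2/2>\log3$, so every weight $e^{-n_kc_*}$ is below $1/3$. Add groups to $A_+$ until its weight first reaches $1/3$, and let $A_-$ be the complement. Both sets satisfy the hypothesis of Lemma 7.

Take $y=r-u/\sqrt n$ and $a=r-2u/\sqrt n$. Chebyshev's inequality gives $p\ge1-u^{-2}$, so $R^*(a\omega)>\beta$. Letting $\omega\to1$ proves the claim.

For the second lower bound, give a smallest group the law $B_{\kappa/\sqrt n}$ and all other groups the law $B_0$. The chi-square divergence from the null is
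$$(1+\kappa^2/n)^n-1\le e^{\kappa^2}-1.$$
For small $\kappa=\kappa(\alpha,\beta)\in(0,1)$, the total variation distance is therefore below $1-\alpha-\beta$. This gives $\varepsilon^*\ge\kappa/(2\sqrt n)$ and proves Theorem 1. ∎

*Proof of (1).* The theorem gives $\varepsilon^*\asymp r+n^{-1/2}\asymp\min\{1,\sqrt{c_*+1/n}\}$. Put $L=\max_j\log(1+j)/n_{(j)}$. Since $je^{-n_{(j)}c_*}\le1$, we have $L\le c_*+(\log2)/n$. Since $\sum_{j\ge1}(1+j)^{-2}<1$, we have $c_*\le2L$. Finally, $1/n\le L/\log2$. ∎

## 5. Proof of Theorem 2

Again let $D=1$. The hypotheses imply that $n\to\infty$ and that, eventually, $r\le r_0<1$ and $nr^2\ge nI(r)=\log K\to\infty$. Put
$$s=\operatorname{artanh}r,\qquad\tau=\sqrt{1-r^2},\qquad\eta=(r\sqrt n)^{-1/4},\qquad\varepsilon=r+t\tau/\sqrt n.$$
Then $\eta\to0$ and $r\le s=O(r)$. Constants in this section may depend on $r_0$, and all statements are for sufficiently late terms of the sequence.

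### 5.1 Lower bound

In Lemma 7, split the groups as evenly as possible and take
$$a=\varepsilon+1/n,\qquad\omega\ge\varepsilon/a,\qquad y=r-\eta^2/\sqrt n.$$
Then $n(r^2-y^2)\ge nr(r-y)=\eta^{-2}\to\infty$. The Berry–Esseen theorem gives $p\to\Phi(-t)$. Hence
$$\liminf R^*(\varepsilon)\ge(1-\alpha)\Phi(-t)^2.$$

### 5.2 Directions of nearly maximal variance

For the upper bound, the $O(n^{-1/2})$ error in Proposition 5 must be reduced to $o(n^{-1/2})$. This is possible because the directions that matter lie in two small balls.

**Lemma 8.** For a population of diameter at most $1$, let $u,v$ be unit vectors with $d(u),d(v)\le\eta^2\le1/4$. Then $\min_\pm\|u\pm v\|\le8\eta$.

*Proof.* Let $A=|\langle u,Z-Z'\rangle|$ and $B=|\langle v,Z-Z'\rangle|$. Both lie in $[0,1]$.

The distribution function $F$ of $\langle u,Z\rangle$ varies only on an interval of length at most $1$. Thus $\mathbb EA=\int2F(1-F)\le1/2$. Also $\mathbb EA^2=(1-d(u))/2$. Hence $\mathbb EA(1-A)\le\eta^2/2$, and likewise for $B$. It follows that
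$$\mathbb E[A^2B^2(2-A-B)]\le\eta^2.$$

Let $f,g$ be the centred versions of $\langle u,Z\rangle,\langle v,Z\rangle$. Expanding the product gives
$$\mathbb EA^2B^2=2\mathbb Ef^2g^2+2\,\mathbb Ef^2\,\mathbb Eg^2+4(\mathbb Efg)^2\ge2(3/16)^2>1/16.$$
So some outcome has $A+B\ge2-16\eta^2$.

Since $\|Z-Z'\|\le1$, we have $A+B\le\ell:=\max_\pm\|u\pm v\|$. By the parallelogram law,
$$\min_\pm\|u\pm v\|^2=4-\ell^2\le4(2-\ell)\le64\eta^2.\qquad∎$$

### 5.3 The test

Compute $\Lambda$ and $d$ from the pooled features $\psi(X_{ik})$. For unit vectors $v$, define
$$\zeta(v)=\frac{\Lambda(2sv)-\Lambda(-2sv)}{4s},\qquad V=\{v:\|v\|=1,\ d(v)\le\eta^2\}.$$
The function $\zeta$ is odd and $V=-V$. Also define
$$f_v(x)=\tfrac12\Big\{\sup_y\langle v,\psi(x)-\psi(y)\rangle+\inf_y\langle v,\psi(x)-\psi(y)\rangle\Big\},\qquad g_v=1-4f_v^2.$$
The function $f_v$ is $\langle v,\psi\rangle$ minus the midpoint of its range. It satisfies $|f_v|\le1/2$, $f_{-v}=-f_v$ and $|f_v-f_u|\le\|v-u\|$. Consequently,
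$$0\le g_v\le1,\qquad|g_v-g_u|\le4\min_\pm\|v\pm u\|,$$
and the pooled average of $g_v$ is at most $d(v)$.

Set
$$G_k(v)=\sqrt n\,\{\langle v,\hat\mu_k\rangle-\zeta(v)-r/2\}.$$
Let $\mathcal A$ be the event that, for every $k$, the following three conditions hold:

- **(a)** $G_k(v)\le-1/\eta$ for all unit $v\notin V$;
- **(b)** $G_k(v)\le7\eta$ for all $v\in V$;
- **(c)** $n^{-1}\sum_ig_v(X_{ik})\le32\eta+1/\log(1/\eta)$ for all $v\in V$.

As a subset of $H^N$, the complement of $\mathcal A$ is the projection of a Borel set, so $\mathcal A$ is universally measurable.

Put $\alpha_0=3e^{-1/\eta^2}+(4/e^2)^n$, which tends to $0$. Our test rejects outside $\mathcal A$. On $\mathcal A$ it rejects with probability $\alpha-\alpha_0$.

### 5.4 The test has level $\alpha$

We show that $\mathbb P(\mathcal A^c)\le\alpha_0$ under the null. By exchangeability, we may fix the pooled sample and assign it to groups uniformly at random. Then $\Lambda,d,\zeta,V$ are fixed.

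By (3) and the identity $\log\cosh s=sr-I(r)$,
$$n\{2s\langle v,\hat\mu_k\rangle-\Lambda(2sv)\}\ge2s\sqrt n\,G_k(v)+\log K+\tfrac12nr^2d(v).$$
Let $S$ be a set of unit vectors contained in a ball of radius $\rho$. Apply Lemma 4 to $2sS$, followed by Markov's inequality and a union bound. With probability at least $1-e^{-1/\eta^2}$, the left side is at most $\log K+\eta^{-2}+2s\rho\sqrt{n/2}$ for all $k$ and all $v\in S$. Since $s\sqrt n\ge r\sqrt n=\eta^{-4}$, this gives
$$G_k(v)\le\frac{\eta^2}2+\frac\rho{\sqrt2}-\frac r{4s}\,\frac{d(v)}{\eta^4}.\tag{4}$$

First take $S$ to be the unit sphere, with $\rho=1$. If $v\notin V$, the subtracted term in (4) is at least a constant times $\eta^{-2}$. This gives (a).

If $V$ is empty, nothing more is needed. Otherwise fix $u\in V$. By Lemma 8, the balls of radius $8\eta$ around $u$ and $-u$ cover $V$. Applying (4) to the two pieces gives (b).

For (c), let $\lambda=2\log(1/\eta)$. The pooled average of $e^{\lambda g_u}$ is at most $1+\eta^2e^\lambda=2$. Hoeffding's comparison, Markov's inequality and $K\le2^n$ give
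$$\mathbb P\Big(\max_k\frac1n\sum_ig_u(X_{ik})>\frac1{\log(1/\eta)}\Big)\le K2^ne^{-2n}\le(4/e^2)^n.$$
Since $|g_v-g_u|\le32\eta$ for $v\in V$, this gives (c). The total failure probability is at most $\alpha_0$.

### 5.5 Power

Take any sequence of alternatives with $\Delta\ge\varepsilon$. It suffices to prove that $\limsup\mathbb P(\mathcal A)\le\Phi(-t)^2$. Passing to a subsequence, we may assume that $\mathbb P(\mathcal A)\to p>0$ and $\tau\to\tau_\infty>0$.

Relabel the groups so that $\Delta=\|\mu_1-\mu_2\|$. Put $v=(\mu_1-\mu_2)/\Delta$ and $f=f_v$; both are nonrandom. Let $\bar f_k$ be the average of $f$ in group $k$, and let $\hat P$ denote the pooled average. Then
$$\langle v,\hat\mu_k\rangle-\zeta(v)=\bar f_k-\hat\zeta,\qquad\text{where}\quad\hat\zeta=\frac1{4s}\log\frac{\hat Pe^{2sf}}{\hat Pe^{-2sf}}.$$

*Step 1: reduction to two independent variables.* Changing one observation changes $\hat\zeta$ by at most $(e^{2s}-1)/(2sN)=O(1/N)$. Let $\zeta_0=\mathbb E\hat\zeta$. By the Efron–Stein inequality, $W=\sqrt n(\hat\zeta-\zeta_0)$ satisfies $\mathbb EW^2=O(1/K)\to0$.

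Define the independent variables
$$U_1=\sqrt n(\bar f_1-\zeta_0-r/2),\qquad U_2=\sqrt n(-\bar f_2+\zeta_0-r/2).$$
Then $G_1(v)=U_1-W$ and $G_2(-v)=U_2+W$. Each $U_j$ has variance at most $1/4$, and their means $e_1,e_2$ satisfy
$$e_1+e_2=\sqrt n(\Delta-r)\ge t\tau.\tag{5}$$

On $\mathcal A$, both $U_j$ are at most $7\eta+|W|$. Since $p>0$, Chebyshev's inequality shows that $e_1$ and $e_2$ are bounded above. By (5), they are also bounded below. Pass to a further subsequence along which $e_j\to e_j^\infty$.

*Step 2: the variances.* On $\mathcal A\cap\{v\notin V\}$, condition (a) gives $U_1+U_2\le-2/\eta$. This has vanishing probability. Hence
$$\mathbb P(\mathcal A\cap\{v\in V\})\to p>0.\tag{6}$$

If $v\in V$, then $\hat Pg_v\le\eta^2$ and $|\hat Pf|\le\eta/2$. The function $x\mapsto\sinh(sx)-x\sinh s$ vanishes at $\pm1$ and is $O(s)$-Lipschitz on $[-1,1]$. Its absolute value is therefore at most $O(s)(1-x^2)$. Taking $x=2f$ gives $\hat P\sinh(2sf)=O(s\eta)$. Thus, when $v\in V$,
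$$\hat\zeta=\frac1{2s}\operatorname{artanh}\frac{\hat P\sinh(2sf)}{\hat P\cosh(2sf)}=O(\eta).$$

Since $\hat\zeta-\zeta_0\to0$ in probability, (6) forces the nonrandom sequence $\zeta_0$ to tend to $0$. As the $e_j$ are bounded,
$$\int f\,dP_1=\frac r2+o(1),\qquad\int f\,dP_2=-\frac r2+o(1).$$
Similarly, (6), condition (c) and Chebyshev's inequality force $\int g_v\,dP_j\to0$ for $j=1,2$. That is, $\int f^2dP_j\to1/4$. Therefore $\operatorname{Var}U_j\to\tau_\infty^2/4$.

*Step 3: conclusion.* Because $f$ is bounded, the Berry–Esseen theorem gives $U_j\Rightarrow N(e_j^\infty,\tau_\infty^2/4)$. For every fixed $\delta>0$,
$$\mathbb P(\mathcal A)\le\mathbb P(U_1\le\delta)\,\mathbb P(U_2\le\delta)+o(1).$$
Take limits, let $\delta\downarrow0$, and use the log-concavity of $\Phi$ together with (5):
$$p\le\Phi\Big(-\frac{2e_1^\infty}{\tau_\infty}\Big)\Phi\Big(-\frac{2e_2^\infty}{\tau_\infty}\Big)\le\Phi\Big(-\frac{e_1^\infty+e_2^\infty}{\tau_\infty}\Big)^2\le\Phi(-t)^2.$$
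The type II error of our test is $(1-\alpha+\alpha_0)\mathbb P(\mathcal A)$, so this matches the lower bound.

The expansion of $\varepsilon^*$ follows because the risks are nonincreasing in $\varepsilon$, while the limit is continuous and strictly decreasing in $t$. ∎

## 6. Proof of Theorem 3

We use an inequality of Pinelis and Sakhanenko [11]. For independent centred $H$-valued $\xi_1,\dots,\xi_m$ and $\lambda>0$,
$$\mathbb E\cosh\Big(\lambda\Big\|\sum_i\xi_i\Big\|\Big)\le\prod_i\mathbb E\big(e^{\lambda\|\xi_i\|}-\lambda\|\xi_i\|\big).$$
Under our moment condition and for $\lambda<1/b$, the right side is at most $\exp\{m\sigma^2\lambda^2/(2(1-b\lambda))\}$. The usual Chernoff optimization gives
$$\mathbb P\Big(\Big\|\frac1m\sum_i\xi_i\Big\|>\sigma\sqrt{2c}+bc\Big)\le2e^{-mc}.\tag{7}$$

Write $\psi(X_{ik})=\mu_k+\xi_{ik}$, and set
$$c=c_*+\frac1n\log\frac{12}{\alpha\beta},\qquad\gamma=\sqrt{2c}+\sqrt{2/n}.$$
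Each permuted group mean is an average of $\mu$'s plus an average of $\xi$'s.

The $\mu$'s form a deterministic population of diameter $\Delta$, so Proposition 5 applies to them after scaling. Given $\pi$, the $\xi$'s are still independent and centred, so (7) applies to each permuted group. Therefore
$$\mathbb P\big(T^\pi>\gamma\Delta+2\sigma\sqrt{2c}+2bc\big)\le3\sum_ke^{-n_kc}\le\alpha\beta/4.$$

As in Section 4, Chebyshev's inequality gives $\mathbb P(T\le\Delta-2\sigma/\sqrt{\beta n})\le\beta/2$. By Lemma 6, the type II error is at most $\beta$ whenever
$$(1-\gamma)\Delta\ge2\sigma\sqrt{2c}+2bc+2\sigma/\sqrt{\beta n}.$$
We have $\gamma=O(\sqrt{c_*}+n^{-1/2})$. Hence $\gamma\le1/2$ when $C$ is large, and then $(1-\gamma)^{-1}\le1+2\gamma$. Expanding gives the upper bound.

For the lower bound, consider laws supported on the two given points. Each has total variance at most $\sigma^2$ and centred features of norm at most $2\sigma$. Its $j$th moment is therefore at most
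$$\sigma^2(2\sigma)^{j-2}\le\tfrac12j!\,\sigma^2b^{j-2},$$
so it belongs to $\mathcal P(\sigma,b)$. Apply Theorem 1 to this two-point space, where $D=2\sigma$, and use $J(c_*)=\sqrt{2c_*}\,(1+O(c_*))$. ∎

## 7. Remarks

**Scope.** Theorems 1 and 3 concern Kim's test without modification. Theorem 2 uses a different, randomized test, and I make no claim about its computational cost. The second-order constant for unequal sample sizes is not determined here.

**The Gumbel limit in [7].** Theorem 3.2 of the arXiv version of [7] is not used above, and it is incorrect as stated. For the linear kernel and $N(0,1)$ data, $\sqrt n\,T$ is the range of $K$ independent standard normals. Classical extreme value theory gives
$$nT^2/2=4\log K-2\log\log K+O_{\mathbb P}(1),$$
whereas that theorem centres at $4\log K-\log\log K$. The Chen–Stein term $b_2$ in its proof treats overlapping pairs of groups as independent. Kim's minimax theorems are unaffected.
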